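\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\bf THEOREM}
\newtheorem{lemma}{\bf LEMMA}
\newtheorem{corollary}{\bf COROLLARY}
\newtheorem{definition}{\bf Definition}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{On the Exact Minimax Redundancy of\\[-2mm] D-Semifaithful Coding for Memoryless Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how fast a variable-length code operating at a fixed distortion (a D-semifaithful code) can approach the rate-distortion function uniformly over memoryless sources. For a fixed distortion measure, Mahmood and Wagner bounded this minimax redundancy by $O(\ln^{3/2}n/\sqrt n)$ and gave examples that require $\Omega(1/\sqrt n)$. For bounded distortion measures revealed only to the encoder, they proved that it vanishes, with no rate. We show that in both settings $\sqrt n$ times the minimax redundancy converges, and we give a single-letter formula for the limit. For a fixed distortion measure, the redundancy is $O(\ln n/n)$ whenever this limit is zero. We then remove all restrictions on the source, the distortion measure and the distortion level. With $J\le\infty$ source letters and $K<\infty$ reproduction letters, the minimax redundancy is asymptotic to
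\[
\frac{1}{\sqrt{2\pi n}}\ \max_{0<\theta<1}\sqrt{\theta(1-\theta)}\,\ln\frac{\min\{J,K\}-1}{\theta}.
\]
One sequence of codes attains all these limits. Its rate exceeds the empirical rate-distortion function by at most $O(\ln n/n)$ for every input block, distortion measure and distortion level.
\end{abstract}

\begin{IEEEkeywords}
Lossy compression, D-semifaithful code, universal source coding, minimax redundancy, universal distortion, rate-distortion function, infinite alphabets.
\end{IEEEkeywords}

\section{Introduction}
Universal source coding asks how much rate is lost when one code has to serve a whole family of sources \cite{davisson}. For lossless coding of memoryless sources on $J$ letters, the answer is classical. The minimax redundancy is governed by the information radius of the family and is asymptotic to $(J-1)\ln n/(2n)$ nats per sample \cite{csiszar_shields}. The lossy version of the question concerns D-semifaithful codes \cite{ornstein}, which reproduce every block within a prescribed distortion, and the rate-distortion function takes the place of the entropy.

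For a single source satisfying regularity conditions, the lossy redundancy is also of order $\ln n/n$ \cite{yu,zhang}. Mahmood and Wagner \cite{mw_minimax} discovered that this order cannot be attained uniformly. For finite alphabets and a fixed distortion measure, they proved that the minimax redundancy is $O(\ln^{3/2}n/\sqrt n)$, and that it is $\Omega(1/\sqrt n)$ for some distortion measures. They also studied the \emph{universal distortion} setting, where the distortion measure is given only to the encoder, at run time. For uniformly bounded distortion measures and a fixed distortion level, they proved that the minimax redundancy tends to zero.

These results leave open the order of the minimax redundancy, its leading constant, and any rate of convergence in the universal distortion setting.

\subsection{Contributions}
We answer these questions for a finite reproduction alphabet and a finite or countably infinite source alphabet. Theorem \ref{th_compact} gives the limit of $\sqrt n$ times the minimax redundancy for every compact family of sources, distortion measures and distortion levels. This covers both settings of \cite{mw_minimax}. Theorem \ref{th_all} gives a closed form for the family of \emph{all} sources, distortion measures and levels. To our knowledge, even convergence to zero had not been established for that family. Theorem \ref{th_fixed} shows that, for a fixed distortion measure, no order strictly between $\ln n/n$ and $1/\sqrt n$ occurs. Table \ref{table} compares the results with \cite{mw_minimax}.

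\begin{table}[h]
\centering
\caption{Worst-case redundancy over memoryless sources}
\label{table}
\begin{tabular}{l|c|c}
Setting & Mahmood and Wagner \cite{mw_minimax} & This paper\\ \hline
Fixed distortion measure & $O(\ln^{3/2}n/\sqrt n)$ & $(\mathrm{const}+o(1))/\sqrt n$, constant identified\\
Uniformly bounded distortion measures & $o(1)$ & $(\mathrm{const}+o(1))/\sqrt n$, constant identified\\
All distortion measures and levels & not covered & $(c_M+o(1))/\sqrt{2\pi n}$, see (\ref{eq_cM})\\
Excess over the empirical rate-distortion function & $O(\ln n/n^{5/8})$ & $O(\ln n/n)$ for every block
\end{tabular}
\end{table}

Our approach has parallels with that of Silva and Piantanida \cite{silva}, who measure redundancy against the best code of the same block length. They separate it into an information radius and a term that does not involve the binary code. On finite alphabets they condition on the type of the block, and they use the concavity of their benchmark in the source law to show that averaging over types costs nothing. On infinite alphabets they reproduce a tail of rare letters without distortion.

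Our benchmark is the rate-distortion function, which is not concave in the source law. Theorem \ref{th_general} shows that coding costs only $O(\ln n/n)$, so that the minimax redundancy is, to this accuracy, the largest failure of concavity under averaging over types. We then compute this failure to leading order. Reproducing a tail without distortion is what allows us to treat unbounded distortion measures.

\subsection{Related Work on the Redundancy of D-Semifaithful Codes}
Yu and Speed \cite{yu} obtained redundancy $O(\ln n/n)$ with a universal code, separately for each regular source. For a known regular source, Zhang, Yang and Wei \cite{zhang} placed the coefficient of $\ln n/n$ between $1/2$ and $1$. Exact coefficients were recently found by Sriramu and Wagner \cite{sriramu} for symmetric problems and by Fan \cite{fan} more generally. These results treat one source at a time. Uniform bounds of order $\ln n/n$ are known when the benchmark is the best code of length $n$ \cite{silva,mw_universal}, but they do not bound the distance from that benchmark to the rate-distortion function. Merhav \cite{merhav_both} approaches the empirical rate-distortion function within $O(\ln n/n)$ under technical assumptions that are not needed here.

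Several ingredients below are borrowed. Mahmood and Wagner \cite{mw_minimax} identified the expected empirical rate-distortion function as the origin of the $1/\sqrt n$ term, and they attributed the effect to sources of nearly zero rate. They also used the VC dimension to count distortion measures, and corrections of individual letters to meet the distortion constraint \cite{mw_minimax,mw_universal}. Mixture codebooks are due to Kontoyiannis and Zhang \cite{kz}. The exchange of source and reproduction type classes in our converse appears in \cite{merhav_ensemble}. The interpolation between two independent words in Lemma \ref{lem_ball} is the standard path argument for product measures.

Section \ref{sec_pre} sets up the problem, and Section \ref{sec_general} reduces it to a quantity that involves no code. Section \ref{sec_main} states the main results and Section \ref{sec_proofs} proves them. Section \ref{sec_final} discusses what remains open. The auxiliary lemmas are proved in the appendices.

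\section{Main Definitions and Preliminaries}
\label{sec_pre}
The source alphabet $\X$ is finite or countably infinite, with $J\in\{2,3,\ldots,\infty\}$ letters. The reproduction alphabet $\Y$ has $K$ letters, where $2\le K<\infty$, and $M\equiv\min\{J,K\}$. A \emph{distortion measure} is a function $\rho:\X\times\Y\to[0,\infty)$ with the usual normalization $\min_y\rho(x,y)=0$ for every $x$. We write $\rho_y\equiv\rho(\cdot,y)$ and $\rho_n(x^n,y^n)\equiv\frac1n\sum_i\rho(x_i,y_i)$.

For a probability $\nu\in\mathcal P(\X)$, let $\ip{\nu}{f}\equiv\sum_x\nu(x)f(x)$. The type of the source block is denoted by $T$, and $u^+\equiv\max\{u,0\}$. Information is measured in nats. Unless stated otherwise, $C$ is a finite constant that depends only on $K$ and may change from line to line.

\subsection{The Minimax Coding Problem}
A \emph{task} is a triplet $\tau=(\mu,\rho,d)$, where $\mu\in\mathcal P(\X)$, $\rho$ is a distortion measure and $d>0$. Let $\Lambda$ be a nonempty family of tasks.

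\begin{definition}
A D-semifaithful code $\xi_n$ of length $n$ for $\Lambda$ consists of a binary prefix-free code $\mathcal C_n$ on a subset of $\Y^n$ and, for each pair $(\rho,d)$ that occurs in $\Lambda$, a quantizer $\phi_n^{\rho,d}$ from $\X^n$ to that subset such that
\[
\rho_n\bigl(x^n,\phi_n^{\rho,d}(x^n)\bigr)\le d\qquad\text{for all }x^n\in\X^n.
\]
We denote by $\ell(x^n;\rho,d)$ the number of bits of $\mathcal C_n(\phi_n^{\rho,d}(x^n))$, multiplied by $\ln2$.
\end{definition}

Thus the encoder knows $(\rho,d)$, while the decoder knows only $\Lambda$. The \emph{minimax redundancy} of $\Lambda$ is
\begin{equation}
\Red_n(\Lambda)\equiv\inf_{\xi_n}\ \sup_{(\mu,\rho,d)\in\Lambda}\Bigl[\frac1n\,\E_{X^n\sim\mu^n}\ell(X^n;\rho,d)-R_\mu(d)\Bigr],
\end{equation}
where $R_\mu$ is the rate-distortion function of $\mu$ under $\rho$. By the converse source coding theorem, $\Red_n(\Lambda)\ge0$.

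\subsection{The Rate-Distortion Function}
For a channel $W$ from $\X$ to $\Y$, let $I(\mu,W)$ be the mutual information and $\Delta(\mu,W)$ the expected distortion. For $d\ge0$ and $\lambda\ge0$, put
\[
R_\mu(d)\equiv\min_{W:\,\Delta(\mu,W)\le d}I(\mu,W),\qquad
F_\mu(\lambda)\equiv\inf_{d'\ge0}\,[R_\mu(d')+\lambda d'],\qquad
d_{\max}(\mu)\equiv\min_y\ip{\mu}{\rho_y}.
\]
For $Q\in\mathcal P(\Y)$, put
\[
j_{\lambda,Q}(x)\equiv-\ln\sum_yQ(y)e^{-\lambda\rho(x,y)}\ge0,\qquad
W_{\lambda,Q}(y|x)\equiv Q(y)\,e^{j_{\lambda,Q}(x)-\lambda\rho(x,y)}.
\]
We use the classical parametric description of $R_\mu$ \cite{berger,csiszar74} in the following form. A short proof is included in Appendix \ref{app_param}.

\begin{lemma}\label{lem_param}
\begin{itemize}
\item[i)] The minimum defining $R_\mu$ is attained, and $R_\mu$ is convex and nonincreasing with values in $[0,\ln K]$. For $d>0$, we have $R_\mu(d)=\max_{\lambda\ge0}[F_\mu(\lambda)-\lambda d]$. Every maximizer, called a \emph{slope} at $d$, is at most $(\ln K)/d$.
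\item[ii)] For $\lambda>0$, we have $F_\mu(\lambda)=\min_W[I(\mu,W)+\lambda\Delta(\mu,W)]=\min_Q\ip{\mu}{j_{\lambda,Q}}$. A probability $Q$ is a minimizer if and only if
\begin{equation}\label{eq_kkt}
\ip{\mu}{e^{j_{\lambda,Q}-\lambda\rho_y}}\le1\qquad\text{for all }y\in\Y.
\end{equation}
On the support of $\mu$, the minimizing channels are exactly the channels $W_{\lambda,Q}$ with such a $Q$, and $Q$ is then the output law.
\item[iii)] Suppose that $\rho$ is bounded on the support of $\mu$. Then $R_\mu(d)=0$ if and only if $d\ge d_{\max}(\mu)$. If $0<d<d_{\max}(\mu)$, every slope $\lambda$ at $d$ is positive, and every channel attaining $R_\mu(d)$ minimizes $I+\lambda\Delta$ and has $\Delta=d$.
\end{itemize}
\end{lemma}

\section{A General Result on Minimax D-Semifaithful Coding}
\label{sec_general}

\subsection{The Concavity Gap}
For a task $\tau=(\mu,\rho,d)$, let $T$ be the type of $X^n\sim\mu^n$, and define
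\begin{equation}
G_n(\tau)\equiv\E\,R_T(d)-R_\mu(d).
\end{equation}
If $\mu\mapsto R_\mu(d)$ were concave, this gap would never be positive. The next result shows that it determines the minimax redundancy of any family.

\begin{theorem}\label{th_general}
Let $n\ge2$.
\begin{itemize}
\item[i)] There is a D-semifaithful code for the family of all tasks such that, for all $x^n$, $\rho$ and $d$,
\[
\ell(x^n;\rho,d)\le nR_T(d)+(K+6)\ln(n+1)+C.
\]
\item[ii)] Every D-semifaithful code for a task $(\mu,\rho,d)$ satisfies
\[
\E\,\ell(X^n;\rho,d)\ge n\,\E R_T(d)-(K-1)\ln(n+1).
\]
\end{itemize}
Consequently, for every family $\Lambda$,
\begin{equation}\label{eq_reduction}
\Bigl|\Red_n(\Lambda)-\sup_{\tau\in\Lambda}G_n(\tau)\Bigr|\le C\,\frac{\ln n}{n}.
\end{equation}
\end{theorem}

The error terms do not depend on the source alphabet. The reason is that the code pays for the information radius of the memoryless laws on the reproduction alphabet, and never describes the source type.

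\subsection{The Probability of a Distortion Ball}
Let $\mathsf m$ be the law on $\Y^n$ obtained by choosing a type uniformly and then a word of that type uniformly. There are at most $(n+1)^{K-1}$ types, so
\begin{equation}\label{eq_mix}
\mathsf m(y^n)\ge(n+1)^{-(K-1)}Q^n(y^n)\qquad\text{for all }Q\in\mathcal P(\Y)\text{ and }y^n\in\Y^n.
\end{equation}
Let $\mathsf m'$ be the law obtained by drawing a word from $\mathsf m$ and overwriting a uniformly chosen position with a uniformly chosen letter.

\begin{lemma}\label{lem_ball}
For all $n\ge2$, $x^n$, $\rho$ and $d>0$, the ball $\mathcal B\equiv\{y^n:\rho_n(x^n,y^n)\le d\}$ satisfies
\[
\mathsf m'(\mathcal B)\ge\frac{e^{-nR_T(d)}}{C(n+1)^{K+3}}.
\]
\end{lemma}
\begin{IEEEproof}
Write $R\equiv R_T(d)$. Let $\mathcal B^+$ be the set of words that differ from a member of $\mathcal B$ in at most one position. Then $\mathsf m'(\mathcal B)\ge\mathsf m(\mathcal B^+)/(nK)$. By (\ref{eq_mix}), it suffices to find $Q$ such that
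\begin{equation}\label{eq_ball_goal}
Q^n(\mathcal B^+)\ge\frac{e^{-nR}}{C(n+1)^3}.
\end{equation}
If $R=0$, then $\mathcal B$ contains a constant word, and a point mass $Q$ works.

Suppose that $R>0$. Lemma \ref{lem_param}, applied to $T$, gives a slope $\lambda>0$ and an optimal channel $W_{\lambda,Q}$ with distortion $d$. Put
\[
V(y^n)\equiv\prod_iW_{\lambda,Q}(y_i|x_i),\qquad S(y^n)\equiv\sum_i\rho(x_i,y_i),\qquad \imath(y^n)\equiv nR+\lambda\bigl(nd-S(y^n)\bigr).
\]
Then $V=e^{\imath}Q^n$, $\E_VS=nd$ and $\E_V\imath=nR$. Let $\mathcal A\equiv\{\imath\le nR+1\}$. Every word outside $\mathcal A$ lies in $\mathcal B$.

We first bound $V(\mathcal B^+)$ and $V(\mathcal A)$ from below. Replacing the letter with the largest distortion by a letter of zero distortion multiplies $S$ by at most $1-1/n$. Hence $\{S\le nd/(1-1/n)\}\subset\mathcal B^+$, and Markov's inequality gives $V(\mathcal B^+)\ge1/n$. Next, $\ln u\le u/e$ gives $\E_V(-\imath)^+\le1/e$, so $\E_V\imath^+\le nR+1/e$. By Markov's inequality again,
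\[
V(\mathcal A)\ge\frac{1-1/e}{nR+1}\ge\frac1{2(n\ln K+1)}.
\]

Now let $Y$ and $Y'$ be independent words with law $V$. For $0\le k\le n$, let $Y^{(k)}$ take its first $k$ letters from $Y'$ and the others from $Y$. Each $Y^{(k)}$ has law $V$. Suppose that $Y\in\mathcal B^+$ and $Y'\in\mathcal A$, and let $k$ be the first index with $Y^{(k)}\in\mathcal A$. Either $k=0$, or $Y^{(k-1)}\in\mathcal B$. In both cases $Y^{(k)}\in\mathcal A\cap\mathcal B^+$. A union bound over $k$ gives
\[
(n+1)\,V(\mathcal A\cap\mathcal B^+)\ge V(\mathcal A)\,V(\mathcal B^+).
\]
Since $Q^n\ge e^{-nR-1}V$ on $\mathcal A$, (\ref{eq_ball_goal}) follows.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th_general}}
\begin{IEEEproof}
For part i), represent a word $y^n$ by the vector $(\ind\{y_i=y\})_{i,y}\in\mathbb R^{nK}$. Every ball is then the trace of a half-space on a set of $K^n$ points. Half-spaces in $\mathbb R^{nK}$ have VC dimension $nK+1$. By Sauer's lemma \cite{sauer}, the number $N$ of distinct balls, over all $(x^n,\rho,d)$, is at most $(K^n+1)^{nK+1}$. Hence $\ln N\le Cn^2$.

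Draw a sequence of independent words from $\mathsf m'$. The first $\lceil(1+\ln N)/\mathsf m'(\mathcal B)\rceil$ of them all miss a given ball $\mathcal B$ with probability at most $1/(eN)$. We can therefore fix a sequence for which this happens for no ball. The quantizer selects the first word of the sequence that lies in the ball. By Lemma \ref{lem_ball}, its index is at most $C(n+1)^{K+5}e^{nR_T(d)}$. Since $R_T(d)\le\ln K$, the index has at most $Cn$ binary digits. We send the number of digits in a fixed-length field, followed by the digits. This code is prefix-free and has the stated length.

For part ii), let $Y^n$ be the reproduction. By Kraft's inequality, $\E\,\ell\ge H(Y^n)\ge H(Y^n|T)$. Fix a value of $T$, a block $x^n$ of that type, and a word $y^n$ of type $Q$. Given $T$, the block $X^n$ is a uniformly random permutation of $x^n$. Applying the permutation to $y^n$ instead, we obtain
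\[
\mathbb P(Y^n=y^n|T)\le\mathbb P\bigl(\rho_n(X^n,y^n)\le d\,\big|\,T\bigr)=\mathbb P\bigl(\rho_n(x^n,\tilde Y^n)\le d\bigr),
\]
where $\tilde Y^n$ is uniform on the type class of $Q$. This class is the most likely one under $Q^n$, so the law of $\tilde Y^n$ is at most $(n+1)^{K-1}Q^n$. For the ball $\mathcal B$ around $x^n$ and any $\lambda>0$, the Chernoff bound and Lemma \ref{lem_param} give
\[
Q^n(\mathcal B)\le e^{n\lambda d-n\ip{T}{j_{\lambda,Q}}}\le e^{-n(F_T(\lambda)-\lambda d)}.
\]
Taking $\lambda$ to be a slope gives $Q^n(\mathcal B)\le e^{-nR_T(d)}$, and this is trivial if $R_T(d)=0$. Thus $\mathbb P(Y^n=y^n|T)\le(n+1)^{K-1}e^{-nR_T(d)}$ for all $y^n$, which proves ii).
\end{IEEEproof}

\section{Results for the Minimax Redundancy}
\label{sec_main}
The leading term comes from tasks whose distortion level is the smallest one at which the rate vanishes.

\begin{definition}\label{def_kappa}
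A task $\tau=(\mu,\rho,d)$ with bounded $\rho$ is \emph{critical} if $d=d_{\max}(\mu)$. For a critical task, choose $y_0$ with $\ip{\mu}{\rho_{y_0}}=d$ and put
\begin{align}
s(\tau)&\equiv\max\bigl\{\lambda\ge0:\ \ip{\mu}{e^{\lambda(\rho_{y_0}-\rho_y)}}\le1\text{ for all }y\in\Y\bigr\},\label{eq_s}\\
\kappa(\tau)&\equiv s(\tau)\sqrt{\Var_\mu(\rho_{y_0})}.
\end{align}
For a task that is not critical, put $\kappa(\tau)\equiv0$.
\end{definition}

The next lemma, proved in Appendix \ref{app_slope}, shows that $\kappa$ does not depend on the choice of $y_0$.

\begin{lemma}\label{lem_slope}
For a critical task, $s(\tau)=\lim_{\delta\downarrow0}R_\mu(d-\delta)/\delta<\infty$. If $s(\tau)>0$, then $\rho_y=\rho_{y_0}$ $\mu$-almost surely for every $y$ with $\ip{\mu}{\rho_y}=d$.
\end{lemma}

\begin{definition}
A family $\Lambda$ is \emph{compact} if its distortion measures have a common bound $\rho_{\max}<\infty$ and every sequence in $\Lambda$ has a subsequence converging to a task in $\Lambda$. Here the sources converge in total variation, the distortion measures pointwise, and the levels as real numbers.
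\end{definition}

\subsection{Main Results}
\begin{theorem}\label{th_compact}
Let $\Lambda$ be a compact family. Then:
\begin{itemize}
\item[i)] $\displaystyle\lim_{n\to\infty}\sqrt n\,\Red_n(\Lambda)=\frac1{\sqrt{2\pi}}\,\sup_{\tau\in\Lambda}\kappa(\tau)$.
\item[ii)] If $\Lambda$ contains no critical task, then $\Red_n(\Lambda)=O(\ln n/n)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th_all}
Let $\Lambda_{\rm all}$ be the family of all tasks on $\X$ and $\Y$. Then
\begin{equation}\label{eq_cM}
\lim_{n\to\infty}\sqrt n\,\Red_n(\Lambda_{\rm all})=\frac{c_M}{\sqrt{2\pi}},\qquad\text{where}\quad c_M\equiv\max_{0<\theta<1}\sqrt{\theta(1-\theta)}\,\ln\frac{M-1}{\theta}.
\end{equation}
\end{theorem}

We comment on these statements before specializing them.

{\bf 1:} Theorem \ref{th_compact} does not require full support, a unique optimal output law, or smoothness of $R_\mu(d)$ in $\mu$. On an infinite source alphabet it applies, for example, to the sources dominated by a summable envelope, as in \cite{silva}, together with all distortion measures bounded by $\rho_{\max}$ and a fixed level.

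{\bf 2:} The limit in part i) is the supremum of the limits for the individual tasks. At this order, therefore, nothing is lost by not knowing the source or by hiding the distortion measure from the decoder. Part ii) shows that critical tasks are the only obstacle to a uniform bound of order $\ln n/n$.

{\bf 3:} Theorem \ref{th_all} does not follow from Theorem \ref{th_compact}. In $\Lambda_{\rm all}$, the ratio of the largest distortion to $d$ can grow arbitrarily fast with $n$, and the slope at $d$ is not bounded. Numerically $c_2\approx0.691$, and $c_M\sim\frac12\ln M$ as $M\to\infty$.

\subsection{Rates of Convergence on Finite Alphabets}
Let $\X$ be finite. The two families studied in \cite{mw_minimax} are
\[
\Lambda(\rho,d)\equiv\{(\mu,\rho,d):\mu\in\mathcal P(\X)\}\qquad\text{and}\qquad\Lambda(\rho_{\max},d)\equiv\bigcup_{\rho\le\rho_{\max}}\Lambda(\rho,d).
\]
Both are compact, so Theorem \ref{th_compact} gives their limits. Write $\kappa^*(\rho,d)\equiv\sup_\mu\kappa(\mu,\rho,d)$ and $d^*\equiv\max_\mu d_{\max}(\mu)$. For fixed $y_0$ and $\lambda$, maximizing the variance in Definition \ref{def_kappa} is a linear program in $\mu$, because the mean is fixed at $d$. The next result describes what happens when $\kappa^*$ vanishes.

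\begin{theorem}\label{th_fixed}
Let $\X$ be finite and let $\rho$ be fixed.
\begin{itemize}
\item[i)] If $d\ge d^*$, then $\Red_n(\Lambda(\rho,d))\le\ln(2K)/n$.
\item[ii)] We have $\kappa^*(\rho,d)>0$ for all $d\in(0,d^*)$, with at most $\binom K2$ exceptions.
\item[iii)] If $\kappa^*(\rho,d)=0$, then $\Red_n(\Lambda(\rho,d))=O(\ln n/n)$.
\end{itemize}
\end{theorem}

Exceptions do occur. Take $J=2$, $d=3$, and the four columns $\rho_y=(0,12)$, $(2,6)$, $(6,2)$, $(12,0)$, so that $d^*=4$. At each of the two critical sources, two different columns have mean $3$. Hence $\kappa^*=0$ by Lemma \ref{lem_slope}.

\begin{corollary}\label{cor}
\begin{itemize}
\item[i)] For the Hamming distortion on $K$ letters and $0<d<1-1/K$,
\[
\Red_n(\Lambda(\rho,d))\sim\sqrt{\frac{d(1-d)}{2\pi n}}\ \ln\frac{(K-1)(1-d)}{d}.
\]
\item[ii)] If $d<(1-1/M)\rho_{\max}$, then $\sqrt n\,\Red_n(\Lambda(\rho_{\max},d))$ has a positive finite limit. Otherwise $\Red_n(\Lambda(\rho_{\max},d))\le\ln(2K)/n$.
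\end{itemize}
\end{corollary}

\section{Proofs of the Results of Section \ref{sec_main}}
\label{sec_proofs}
By (\ref{eq_reduction}), it suffices to estimate $G_n$. We first state three auxiliary results, which are proved in Appendices \ref{app_two}--\ref{app_var}.

For a channel $W$ whose output law under $\mu$ is $Q_W$, define on the support of $\mu$
\[
a_W(x)\equiv\sum_yW(y|x)\rho(x,y),\qquad r_W(x)\equiv D\bigl(W(\cdot|x)\,\|\,Q_W\bigr).
\]
These functions are nonnegative, with means $\Delta(\mu,W)$ and $I(\mu,W)$. The first lemma bounds the cost of correcting the empirical distortion of one channel by mixing in a second one.

\begin{lemma}\label{lem_two}
Let $\delta>0$, $t\ge0$ and $0<\epsilon\le1/2$. Let $W_0$ and $W_1$ be channels with
\[
\Delta(\mu,W_0)\le d,\qquad\Delta(\mu,W_1)\le d-\delta,\qquad I(\mu,W_1)\le I(\mu,W_0)+t\delta,\qquad a_{W_0}\le B.
\]
Put $\sigma_0^2\equiv\Var_\mu(a_{W_0})$ and $Z_i\equiv\ip{T-\mu}{a_{W_i}}$. Then
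\[
\E R_T(d)\le I(\mu,W_0)+\frac{t}{1-\epsilon}\Bigl(\frac{\sigma_0}{\sqrt{2\pi n}}+\frac Bn\Bigr)+\frac{3\sigma_0\sqrt K}{n\delta}+\frac{\E Z_0^4+\E Z_1^4}{(\epsilon\delta)^4}\ln K.
\]
\end{lemma}

The second lemma treats tasks of positive rate. Put
\[
b_y\equiv\rho_y-d,\qquad\gamma_y(\mu)\equiv\ip{\mu}{b_y},\qquad q_y(\mu)\equiv\ip{\mu}{b_y^2}.
\]

\begin{lemma}\label{lem_smooth}
Suppose that $\rho\le\rho_{\max}$ and $0<d_0\le d<d_{\max}(\mu)$, and let $\lambda$ be a slope at $d$. There is a constant $C'$, depending only on $K$, $\rho_{\max}$ and $d_0$, such that
\[
G_n(\mu,\rho,d)\le\frac{C'}n\Bigl(1+\max_y\frac{\lambda\,q_y(\mu)}{\gamma_y(\mu)}\Bigr).
\]
\end{lemma}

The third lemma identifies the constant in (\ref{eq_cM}).

\begin{lemma}\label{lem_var}
Let $k\ge2$ be an integer. If a random variable $U\ge0$ satisfies $\E[e^U\ind\{U>0\}]\le k-1$, then $\Var(U)\le c_k^2$.
\end{lemma}

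\subsection{Theorem \ref{th_compact} --- Part ii): No Critical Task}
\begin{IEEEproof}
Consider tasks with $\rho\le\rho_{\max}$, $d\ge d_0>0$ and $|d-d_{\max}(\mu)|\ge\gamma>0$. If $d<d_{\max}(\mu)$, Lemma \ref{lem_smooth} applies with $\gamma_y\ge\gamma$, $q_y\le\rho_{\max}^2$ and $\lambda\le(\ln K)/d_0$. If $d>d_{\max}(\mu)$, let $y$ attain $d_{\max}(\mu)$. Then $R_T(d)=0$ unless $\ip{T-\mu}{\rho_y}>\gamma$, which has probability at most $\rho_{\max}^2/(n\gamma^2)$. In both cases
\begin{equation}\label{eq_off}
G_n(\tau)=O(1/n),\quad\text{uniformly over these tasks.}
\end{equation}
The map $\tau\mapsto d-d_{\max}(\mu)$ is continuous. Hence a compact family with no critical task satisfies these conditions for some $d_0$ and $\gamma$. The claim follows from (\ref{eq_reduction}).
\end{IEEEproof}

\subsection{Theorem \ref{th_compact} --- Part i): The Limit}
\begin{IEEEproof}
\emph{1) Lower bound.} Since $\Red_n\ge0$, it suffices to consider a task $\tau\in\Lambda$ with $\kappa(\tau)>0$. Fix $0<\lambda<s(\tau)$. For each $y$, the function $t\mapsto\ip{\mu}{e^{t(\rho_{y_0}-\rho_y)}}$ equals $1$ at $0$ and is at most $1$ at $s(\tau)$. Either $\rho_y=\rho_{y_0}$ almost surely, or this function is strictly convex and hence smaller than $1$ at $\lambda$. By the law of large numbers, the event
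\[
\mathcal E_n\equiv\bigl\{\ip{T}{e^{\lambda(\rho_{y_0}-\rho_y)}}\le1\text{ for all }y\bigr\}
\]
has probability tending to one. On $\mathcal E_n$, the point mass at $y_0$ satisfies (\ref{eq_kkt}) for $T$, so $F_T(\lambda)=\lambda\ip{T}{\rho_{y_0}}$. Therefore
\[
\sqrt n\,R_T(d)\ge\lambda\,\bigl(\sqrt n\,\ip{T-\mu}{\rho_{y_0}}\bigr)^+\,\ind_{\mathcal E_n}.
\]
Since $R_\mu(d)=0$, the central limit theorem and Fatou's lemma give
\[
\liminf_n\sqrt n\,G_n(\tau)\ge\lambda\sqrt{\Var_\mu(\rho_{y_0})/(2\pi)}.
\]
Now let $\lambda\uparrow s(\tau)$ and use (\ref{eq_reduction}).

\emph{2) Upper bound.} Choose tasks $\tau_n=(\mu_n,\rho^{(n)},d_n)\in\Lambda$ with $G_n(\tau_n)\ge\sup_\Lambda G_n-1/n$. Let $W_{0,n}$ be an optimal channel for $\tau_n$, with output law $Q_n$ and mutual information $I_n$. Let $\sigma_{0,n}^2$ be the variance of $a_{W_{0,n}}$, computed under $\mu_n$ and $\rho^{(n)}$. Pass to a subsequence along which $\sqrt n\,G_n(\tau_n)$ tends to its upper limit, $\tau_n\to\tau=(\mu,\rho,d)\in\Lambda$, and $Q_n\to Q$. If $\tau$ is not critical, this upper limit is at most $0$ by (\ref{eq_off}).

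Suppose that $\tau$ is critical, and fix $t>s(\tau)$. By Lemma \ref{lem_slope}, there are $0<\delta<\delta'<d$ with $R_\mu(d-\delta')<t\delta$. Let $W_1$ attain $R_\mu(d-\delta')$. For a fixed channel, mutual information and distortion are continuous in the task. Hence, under $\tau_n$ and for large $n$, the channel $W_1$ has distortion at most $d_n-\delta$ and mutual information at most $t\delta$. Apply Lemma \ref{lem_two} to $W_{0,n}$ and $W_1$ with $B=\rho_{\max}$. Its last two terms are $O(1/n)$. Letting $n\to\infty$, then $\epsilon\downarrow0$ and $t\downarrow s(\tau)$, we obtain
\begin{equation}\label{eq_upper_compact}
\limsup_n\sqrt n\,G_n(\tau_n)\le\frac{s(\tau)}{\sqrt{2\pi}}\,\limsup_n\sigma_{0,n}.
\end{equation}
Since $\sigma_{0,n}\le\rho_{\max}$, this completes the proof if $s(\tau)=0$.

Suppose that $s(\tau)>0$. Mixing the constant channel $y_0$ with a channel of zero distortion shows that
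\[
I_n\le\Bigl(1-\frac{d_n}{\ip{\mu_n}{\rho^{(n)}_{y_0}}}\Bigr)^+\ln K\longrightarrow0.
\]
By Pinsker's inequality,
\[
\Bigl\langle\mu_n,\ \Bigl|a_{W_{0,n}}-\sum_yQ_n(y)\rho^{(n)}_y\Bigr|\Bigr\rangle\le\rho_{\max}\sqrt{2I_n}\longrightarrow0.
\]
All these functions are bounded by $\rho_{\max}$. Thus the mean and variance of $a_{W_{0,n}}$ converge to those of $\sum_yQ(y)\rho_y$ under $\mu$. The limiting mean is at most $d=d_{\max}(\mu)$, so $Q$ is supported on letters with $\ip{\mu}{\rho_y}=d$. By Lemma \ref{lem_slope}, $\sum_yQ(y)\rho_y=\rho_{y_0}$ almost surely. The right side of (\ref{eq_upper_compact}) is therefore $\kappa(\tau)/\sqrt{2\pi}$.
\end{IEEEproof}

\subsection{Theorem \ref{th_all}}
\begin{IEEEproof}
\emph{1) Lower bound.} Label $M$ letters of each alphabet by $0,\ldots,M-1$. Fix $\theta\in(0,1)$ and $0<\lambda<\ln((M-1)/\theta)$. Put $\mu(0)=1-\theta$ and $\rho(0,0)=0$. For $1\le x\le M-1$, put $\mu(x)=\theta/(M-1)$, $\rho(x,0)=1$ and $\rho(x,x)=0$. Give all other entries in these $M$ rows a common value $A>1$, and let any remaining rows be zero.

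For large $A$, the task $(\mu,\rho,\theta)$ is critical with $y_0=0$, and for every $y\ne0$,
\[
\ip{\mu}{e^{\lambda(\rho_0-\rho_y)}}\le\frac{\theta e^\lambda}{M-1}+e^{\lambda(1-A)}\le1.
\]
Hence $\kappa\ge\lambda\sqrt{\theta(1-\theta)}$. Apply Theorem \ref{th_compact} to this single task, and optimize over $\lambda$ and $\theta$.

\emph{2) Choice of scale.} For the upper bound, fix an arbitrary task and write $R\equiv R_\mu(d)$. All estimates below are uniform in the task. Put
\[
\eta\equiv n^{-1/3},\qquad B\equiv n^{1/4},\qquad L\equiv\ln(K/\eta),
\]
and take $n$ large enough that $B\ge2L$.

The function $g(\lambda)\equiv R+\lambda d-F_\mu(\lambda)$ is continuous on $[0,\infty)$ and vanishes at a slope $\lambda_0$. It tends to infinity, because $F_\mu\le\ln K$. Choose $\lambda>\lambda_0$ with $g(\lambda)=\eta$. Multiplying $\rho$ and $d$ by $\lambda$ does not change $G_n$. We may thus assume that $\lambda=1$ and $0\le\lambda_0<1$.

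Let $W_1=W_{1,Q_1}$ minimize $I+\Delta$, and put $j\equiv j_{1,Q_1}$ and $\delta\equiv d-\Delta(\mu,W_1)$. The equation $g(1)=\eta$ reads $I(\mu,W_1)-R=\delta-\eta$. The equation $g(\lambda_0)=0$ gives $I(\mu,W_1)-R\ge\lambda_0\delta$. Hence $(1-\lambda_0)\delta\ge\eta$, and so
\begin{equation}\label{eq_delta}
\delta\ge\eta,\qquad I(\mu,W_1)\le R+\delta.
\end{equation}
By (\ref{eq_kkt}), $\ip{\mu}{e^j\ind\{\rho_y=0\}}\le1$ for every $y$. Each source letter has a reproduction of zero distortion. Therefore, for all $x$ and $y$,
\begin{equation}\label{eq_exp}
\ip{\mu}{e^j}\le K,\qquad\ip{\mu}{e^j\ind\{\rho_y>0\}}\le K-1,\qquad\mu(x)e^{j(x)}\le1.
\end{equation}

\emph{3) Comparison with a tilted measure.} Let $W$ attain $R$, with output law $Q$, and write $a\equiv a_W$. Define
\[
P(x,y)\equiv\mu(x)W(y|x),\qquad\tilde P(x,y)\equiv\mu(x)Q(y)e^{j(x)-\rho(x,y)},\qquad\psi\equiv P\ln\frac P{\tilde P}-P+\tilde P\ge0.
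\]
By (\ref{eq_kkt}), $\tilde P$ has total mass at most one. Hence
\begin{equation}\label{eq_psi}
\sum_{x,y}\psi\le\sum_{x,y}P\ln\frac P{\tilde P}=R+\Delta(\mu,W)-F_\mu(1)\le\eta.
\end{equation}
We use the elementary inequalities $\psi\ge(\sqrt P-\sqrt{\tilde P})^2$ and $Pu\le\psi+\tilde P(e^u-1)$, the latter valid for all real $u$. The first, with the Cauchy--Schwarz inequality, gives
\begin{equation}\label{eq_tv}
\sum_{x,y}|P-\tilde P|\le2\sqrt\eta.
\end{equation}
The second, with $u=(\rho-L)^+$ and (\ref{eq_exp}), gives $\E_P(\rho-L)^+\le\eta+Ke^{-L}=2\eta$. Put $\bar\rho\equiv\min\{\rho,L\}$ and $\bar a(x)\equiv\sum_yW(y|x)\bar\rho(x,y)$. Then
\begin{equation}\label{eq_abar}
0\le\bar a\le\min\{a,L\},\qquad\ip{\mu}{a-\bar a}\le2\eta.
\end{equation}

\emph{4) The variance of $\bar a$.} We claim that
\begin{equation}\label{eq_var_abar}
\sqrt{\Var_\mu(\bar a)}\le c_M+o(1).
\end{equation}
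Suppose first that $M=K$. Complete $\tilde P$ to a probability by adding one point at which $\bar\rho=0$. By (\ref{eq_exp}),
\[
\E_{\tilde P}\bigl[e^{\bar\rho}\ind\{\bar\rho>0\}\bigr]\le\sum_yQ(y)\,\ip{\mu}{e^j\ind\{\rho_y>0\}}\le K-1.
\]
Lemma \ref{lem_var} gives $\Var_{\tilde P}(\bar\rho)\le c_K^2$. Since $\bar a$ is the conditional mean of $\bar\rho$ under $P$, (\ref{eq_tv}) yields
\[
\Var_\mu(\bar a)\le\E_P\bigl(\bar\rho-\E_{\tilde P}\bar\rho\bigr)^2\le c_K^2+2L^2\sqrt\eta.
\]

Suppose next that $M=J<K$. For each $x$ in the support of $\mu$,
\[
\mu(x)\bigl(r_W(x)+a(x)-j(x)\bigr)=\sum_y(\psi+P-\tilde P)(x,y).
\]
Since $r_W\ge0$, (\ref{eq_psi}) and (\ref{eq_tv}) give $\ip{\mu}{(a-j)^+}\le3\sqrt\eta$. Hence $U\equiv\min\{\bar a,j\}$ satisfies $\ip{\mu}{(\bar a-U)^2}\le3L\sqrt\eta$. Subtract from $U$ its minimum over the support of $\mu$. The resulting function lies between $0$ and $j$ and is positive at no more than $J-1$ letters of the support. By the last bound in (\ref{eq_exp}) and Lemma \ref{lem_var}, $\Var_\mu(U)\le c_J^2$. This proves (\ref{eq_var_abar}) in both cases.

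\emph{5) Reproducing the tail without distortion.} Let $\mathcal T\equiv\{x:a(x)>B\}$ and $p\equiv\mu(\mathcal T)$. On $\mathcal T$ we have $a-\bar a\ge B/2$, so (\ref{eq_abar}) gives $p\le4\eta/B=4n^{-7/12}$. Let $W_0$ agree with $W$ outside $\mathcal T$ and send each letter of $\mathcal T$ to a reproduction of zero distortion. Then $\Delta(\mu,W_0)\le d$. Conditioning on $\ind\{X\in\mathcal T\}$, and writing $h$ for the binary entropy, we get
\begin{equation}\label{eq_I0}
R\le I(\mu,W_0)\le R+h(p)+p\ln K=R+o(n^{-1/2}).
\end{equation}
We have $a_{W_0}=a\,\ind\{a\le B\}$. Both on and off $\mathcal T$, it follows that $|a_{W_0}-\bar a|\le\min\{B,a-\bar a\}$. Thus $\ip{\mu}{(a_{W_0}-\bar a)^2}\le2B\eta=2n^{-1/12}$, and (\ref{eq_var_abar}) gives
\begin{equation}\label{eq_sigma0}
\sigma_0\equiv\sqrt{\Var_\mu(a_{W_0})}\le c_M+o(1).
\end{equation}

\emph{6) Combining the estimates.} By (\ref{eq_delta}) and (\ref{eq_I0}), Lemma \ref{lem_two} applies to $W_0$ and $W_1$ with $t=1$. We have
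\[
\E Z_0^4\le3\sigma_0^4/n^2+B^2\sigma_0^2/n^3\le C/n^2.
\]
Also $0\le a_{W_1}=j-r_{W_1}\le j$ and $\ip{\mu}{e^j}\le K$, so $\E Z_1^4\le C/n^2$. Since $\delta\ge n^{-1/3}$, the last two terms in Lemma \ref{lem_two} add up to at most $C\epsilon^{-4}n^{-2/3}$. Moreover $B/n=n^{-3/4}$. With (\ref{eq_I0}) and (\ref{eq_sigma0}), this gives
\[
\limsup_n\sqrt n\sup_{\tau\in\Lambda_{\rm all}}G_n(\tau)\le\frac{c_M}{(1-\epsilon)\sqrt{2\pi}}.
\]
Let $\epsilon\downarrow0$ and use (\ref{eq_reduction}).
\end{IEEEproof}

\subsection{Theorem \ref{th_fixed}}
\begin{IEEEproof}
If $d\ge d^*$, every block is within distortion $d$ of a constant word, so $\lceil\log_2K\rceil$ bits suffice. This proves i). From now on, assume that $0<d<d^*$ and $\kappa^*(\rho,d)=0$. Constants in this proof may depend on $\rho$ and $d$.

\emph{1) Proportional columns.} Consider the polyhedral cone
\[
\mathcal K\equiv\{\nu\in\mathbb R^J:\ \nu\ge0,\ \ip{\nu}{b_y}\ge0\text{ for all }y\}.
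\]
Since $d<d^*$, all these inequalities are strict at some point. Hence $\mathcal K$ has full dimension and no $b_y$ is zero. Call $y$ \emph{essential} if $\ip{\nu}{b_y}=0$ defines a facet of $\mathcal K$ that is not contained in a coordinate hyperplane. The essential inequalities and $\nu\ge0$ already define $\mathcal K$. No point mass belongs to $\mathcal K$, so there is at least one essential letter.

Let $y$ be essential, and let $\mu$ be a probability in the relative interior of its facet. Then $\mu$ has full support, the task is critical, and $\Var_\mu(\rho_y)>0$. Moreover, $\ip{\mu}{b_z}=0$ only if $b_z$ is a positive multiple of $b_y$. Suppose that all these multiples equal $b_y$. Then every column different from $\rho_y$ has a larger mean, so the inequalities in (\ref{eq_s}) hold for small $\lambda>0$. This contradicts $\kappa^*=0$. Therefore, for every essential $y$, there are $z$ and $c$ with
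\begin{equation}\label{eq_double}
b_z=c\,b_y,\qquad c>0,\quad c\ne1.
\end{equation}
Equivalently, $\rho_z=c\rho_y+(1-c)d$. As $\rho_y$ is not constant, the pair $\{y,z\}$ determines $d$. This proves ii).

\emph{2) A bound on the slope.} Let $\nu\in\mathcal P(\X)$ satisfy $d_{\max}(\nu)>d$, and let $\lambda\in(0,(\ln K)/d]$ be a slope of $R_\nu$ at $d$. We claim that
\begin{equation}\label{eq_slope_bound}
\lambda\,q_y(\nu)\le C\,\gamma_y(\nu)\qquad\text{for all }y.
\end{equation}
If $y$ is essential, take $Q$ uniform on the pair in (\ref{eq_double}). By Lemma \ref{lem_param},
\[
0\le R_\nu(d)\le\ip{\nu}{j_{\lambda,Q}}-\lambda d=\frac{1+c}2\,\lambda\gamma_y(\nu)-\Bigl\langle\nu,\ln\cosh\frac{\lambda(1-c)b_y}2\Bigr\rangle.
\]
On a bounded interval, $\ln\cosh u$ is at least a positive multiple of $u^2$. This gives (\ref{eq_slope_bound}) for essential letters.

For any other $y$, Farkas' lemma gives $b_y=w+\sum_z\alpha_zb_z$, where $w\ge0$ is a vector, $\alpha_z\ge0$, and the sum runs over the essential letters. Then $b_y^2\le C(w+\sum_z\alpha_zb_z^2)$ pointwise. Hence
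\[
\lambda q_y(\nu)\le C\Bigl(\ip{\nu}{w}+\sum_z\alpha_z\gamma_z(\nu)\Bigr)=C\gamma_y(\nu).
\]

\emph{3) The concavity gap.} If $d_{\max}(\mu)>d$, then (\ref{eq_slope_bound}) and Lemma \ref{lem_smooth} give $G_n\le C/n$.

Otherwise, choose $y$ with $\gamma_y(\mu)\le0$ and write $q\equiv q_y(\mu)$. If $q=0$, then $R_T(d)=0$ almost surely, so assume that $q>0$. Whenever $R_T(d)>0$, with slope $\lambda$, taking $Q$ to be the point mass at $y$ gives $R_T(d)\le\lambda\gamma_y(T)$. Since $\X$ is finite, $|b_y|\le Cb_y^2$. Together with (\ref{eq_slope_bound}) for $\nu=T$, this gives
\[
R_T(d)\le C\min\Bigl\{\frac{\ip{T-\mu}{b_y}^2}{q_y(T)},\ q_y(T)\Bigr\}\qquad\text{whenever }R_T(d)>0.
\]
On the event $q_y(T)\ge q/2$, use the first bound and $\E\ip{T-\mu}{b_y}^2\le q/n$. The complementary event has probability at most $C/(nq)$ by Chebyshev's inequality, and on it the second bound is at most $Cq$. Thus $G_n\le C/n$ for every $\mu$, and iii) follows from (\ref{eq_reduction}).
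\end{IEEEproof}

\subsection{Corollary \ref{cor}}
\begin{IEEEproof}
For the Hamming distortion, a critical source has largest mass $\mu(y_0)=1-d$, and $\Var_\mu(\rho_{y_0})=d(1-d)$. For $\lambda>0$ and $y\ne y_0$, the inequality in (\ref{eq_s}) reduces to $e^\lambda\mu(y)\le1-d$. Thus $s$ is largest when the remaining mass $d$ is spread uniformly, and Theorem \ref{th_compact} gives i).

For ii), suppose first that $d<(1-1/M)\rho_{\max}$. Use $\rho_{\max}$ times the Hamming distortion on $M$ letters. Give additional source letters probability zero, and give additional reproduction letters distortion $\rho_{\max}$. The computation above gives a task with $\kappa>0$, so the limit in Theorem \ref{th_compact} is positive. It is finite by Theorem \ref{th_all}.

For any $\rho$, at most $M$ reproduction letters suffice to reproduce all source letters without distortion. Hence $d^*\le(1-1/M)\rho_{\max}$. If $d\ge(1-1/M)\rho_{\max}$, the $K$ constant words therefore serve every $\rho\le\rho_{\max}$.
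\end{IEEEproof}

\section{Discussion and Concluding Remarks}
\label{sec_final}
In lossless coding, the minimax redundancy is the cost of not knowing the source. In D-semifaithful coding, Theorem \ref{th_general} shows that this cost, together with the cost of not knowing the distortion measure, is $O(\ln n/n)$. The dominant term has a different origin. At a critical task, a constant reproduction meets the distortion level on average but exceeds it on about half of the blocks, by an amount of order $1/\sqrt n$. Removing the excess costs $s(\tau)$ nats per unit of distortion, and the other blocks give nothing back because their rate is already zero. Theorems \ref{th_compact} and \ref{th_all} show that no other choice of tasks does worse, even when the tasks vary with $n$.

Three questions remain. First, we have not identified the term that follows the leading one, and the coefficient $K+6$ in Theorem \ref{th_general} has not been optimized. Second, at the exceptional levels of Theorem \ref{th_fixed} we prove only the upper bound $O(\ln n/n)$. Third, the reproduction alphabet is finite throughout. If it is infinite, as in \cite{silva}, the information radius may exceed $\sqrt n$, and it would be of interest to know for which envelopes the concavity gap still dominates.

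\appendices

\section{Proof of Lemma \ref{lem_param}}
\label{app_param}
\begin{IEEEproof}
The set of channels is compact under pointwise convergence. On this set, $I(\mu,W)=H(Y)-H(Y|X)$ is continuous and convex, while $\Delta(\mu,W)$ is affine and lower semicontinuous. A channel of zero distortion exists. This gives attainment, convexity and the range of $R_\mu$. The formula in i) expresses the existence of a supporting line at $d>0$. A slope satisfies $\lambda d\le F_\mu(\lambda)\le R_\mu(0)\le\ln K$.

For ii), every $W$ and $Q$ satisfy
\[
I(\mu,W)+\lambda\Delta(\mu,W)+D(Q_W\|Q)=\ip{\mu}{j_{\lambda,Q}}+\sum_x\mu(x)D\bigl(W(\cdot|x)\,\|\,W_{\lambda,Q}(\cdot|x)\bigr).
\]
Taking first $Q=Q_W$ and then $W=W_{\lambda,Q}$ shows that the two minima agree and identifies the minimizers. If (\ref{eq_kkt}) holds, Jensen's inequality gives, for every $Q'$,
\[
\ip{\mu}{j_{\lambda,Q}-j_{\lambda,Q'}}\le\ln\sum_yQ'(y)\ip{\mu}{e^{j_{\lambda,Q}-\lambda\rho_y}}\le0.
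\]
Conversely, let $Q$ be a minimizer. Mixing it with the point mass at $y$, with weight $t$, gives
\[
\bigl\langle\mu,\ t^{-1}\ln\bigl(1+t(e^{j_{\lambda,Q}-\lambda\rho_y}-1)\bigr)\bigr\rangle\le0.
\]
Monotone convergence as $t\downarrow0$ yields (\ref{eq_kkt}).

For iii), the mutual information vanishes exactly when the output is independent of the input, and the least distortion of such a channel is $d_{\max}(\mu)$. Thus $F_\mu(0)=0$, and slopes are positive when $R_\mu(d)>0$. An optimal channel satisfies $I+\lambda\Delta\le R_\mu(d)+\lambda d=F_\mu(\lambda)$. Equality must hold, which forces $\Delta=d$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem_slope}}
\label{app_slope}
\begin{IEEEproof}
For $\lambda>0$, the inequalities in (\ref{eq_s}) are (\ref{eq_kkt}) for the point mass at $y_0$. They hold if and only if $F_\mu(\lambda)=\lambda d$, that is, if and only if $R_\mu(d')\ge\lambda(d-d')$ for all $d'\ge0$. Since $R_\mu$ is convex and $R_\mu(d)=0$, the largest admissible $\lambda$ is the stated limit, which is at most $(\ln K)/d$.

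If $\ip{\mu}{\rho_y}=d$, then $\rho_{y_0}-\rho_y$ has mean zero. For $\lambda>0$, the inequality $\ip{\mu}{e^{\lambda(\rho_{y_0}-\rho_y)}}\le1$ is then the equality case of Jensen's inequality. Hence $\rho_y=\rho_{y_0}$ almost surely.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem_two}}
\label{app_two}
\begin{IEEEproof}
Write $r_i\equiv r_{W_i}$. For any channel, $I(T,W)\le\ip{T}{r_W}$. Also $r_W(x)\le\sum_yW(y|x)\ln(1/Q_W(y))$, so Jensen's inequality gives
\[
\ip{\mu}{r_W^2}\le\sum_yQ_W(y)\ln^2Q_W(y)\le K.
\]
Hence $\zeta\equiv\ip{T-\mu}{r_1-r_0}$ satisfies $\E\zeta^2\le2K/n$.

Put $\alpha\equiv Z_0^+/((1-\epsilon)\delta)$ and $\mathcal E\equiv\{|Z_0|\le\epsilon\delta,\ |Z_1|\le\epsilon\delta\}$. On $\mathcal E$ we have $\alpha\le1$. Under $T$, the channel $(1-\alpha)W_0+\alpha W_1$ then has distortion at most
\[
(1-\alpha)(d+Z_0^+)+\alpha\bigl(d-(1-\epsilon)\delta\bigr)\le d.
\]
Mutual information is convex in the channel, so on $\mathcal E$,
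\[
R_T(d)\le\ip{T}{r_0}+\alpha\ip{T}{r_1-r_0}\le\ip{T}{r_0}+\alpha(t\delta+|\zeta|).
\]
The right side is nonnegative everywhere, and $R_T(d)\le\ln K$. Therefore
\[
\E R_T(d)\le I(\mu,W_0)+\frac{t\,\E Z_0^+}{1-\epsilon}+\frac2\delta\,\E|Z_0\zeta|+\mathbb P(\mathcal E^c)\ln K.
\]
The Cauchy--Schwarz inequality gives $\E|Z_0\zeta|\le\sigma_0\sqrt{2K}/n$. Markov's inequality gives $\mathbb P(\mathcal E^c)\le(\E Z_0^4+\E Z_1^4)/(\epsilon\delta)^4$.

It remains to bound $\E Z_0^+$, and we may assume that $\sigma_0>0$. We use the mean central limit theorem \cite{goldstein}: for $n$ independent copies of a centered variable $V$ with variance $\sigma_0^2$, the Wasserstein-1 distance between their standardized sum and a standard normal variable is at most $\E|V|^3/(\sigma_0^3\sqrt n)$. Here $\E|V|^3\le B\sigma_0^2$, and $u\mapsto u^+$ is $1$-Lipschitz. Thus $\E Z_0^+\le\sigma_0/\sqrt{2\pi n}+B/n$.
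\end{IEEEproof}

\section{Proof of Lemma \ref{lem_smooth}}
\label{app_smooth}
\begin{IEEEproof}
Put $\bar\lambda\equiv(\ln K)/d_0$ and $\beta\equiv e^{-\bar\lambda\rho_{\max}}$. Let $W_{\lambda,Q}$ attain $R_\mu(d)$. For $0\le t\le\bar\lambda$, let $m_t(x)$ and $v_t(x)$ be the mean and variance of $\rho(x,\cdot)$ under $W_{t,Q}(\cdot|x)$. Then $\partial_tj_{t,Q}=m_t$ and $\partial_tm_t=-v_t$. For $t,t'\in[0,\bar\lambda]$, we have $W_{t,Q}\ge\beta W_{t',Q}$, and hence $v_t\ge\beta v_{t'}$.

Put $v\equiv\ip{\mu}{v_\lambda}$ and $\sigma^2\equiv\Var_\mu(m_\lambda)$. Since $\ip{\mu}{m_\lambda}=d$ and $W_{0,Q}(\cdot|x)=Q$,
\[
0<\sum_yQ(y)\gamma_y(\mu)=\int_0^\lambda\ip{\mu}{v_t}\,dt\le\frac{\lambda v}\beta.
\]
By Jensen's inequality and $W_{\lambda,Q}(\cdot|x)\le Q/\beta$, we also have $\sigma^2\le\beta^{-1}\sum_yQ(y)q_y(\mu)$. Thus $v>0$ and
\begin{equation}\label{eq_ratio}
\frac{\sigma^2}v\le\frac1{\beta^2}\max_y\frac{\lambda q_y(\mu)}{\gamma_y(\mu)}.
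\end{equation}

Let $\Phi(t)\equiv\ip{T}{j_{t,Q}}-td$. By Lemma \ref{lem_param}, $R_T(d)\le\max_{0\le t\le\bar\lambda}\Phi(t)$ and $\E\Phi(\lambda)=R_\mu(d)$. The derivative $Z\equiv\Phi'(\lambda)=\ip{T-\mu}{m_\lambda}$ satisfies $\E Z^2=\sigma^2/n$, and $\Phi''\le-\beta\ip{T}{v_\lambda}$ on $[0,\bar\lambda]$. With $\mathcal E\equiv\{\ip{T}{v_\lambda}\ge v/2\}$, it follows that
\[
R_T(d)\le\Phi(\lambda)+\frac{Z^2}{\beta v}+\bar\lambda|Z|\,\ind_{\mathcal E^c}.
\]
Since $\Var_\mu(v_\lambda)\le\rho_{\max}^2v$, Chebyshev's inequality gives $\mathbb P(\mathcal E^c)\le4\rho_{\max}^2/(nv)$. Taking expectations and using the Cauchy--Schwarz inequality, we obtain
\[
G_n\le\frac1n\Bigl(\frac{\sigma^2}{\beta v}+2\bar\lambda\rho_{\max}\frac{\sigma}{\sqrt v}\Bigr).
\]
The lemma now follows from (\ref{eq_ratio}).
\end{IEEEproof}

\section{Proof of Lemma \ref{lem_var}}
\label{app_var}
\begin{IEEEproof}
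The function $\theta(1-\theta)\ln^2((k-1)/\theta)$ is positive on $(0,1)$ and tends to zero at both ends. Let $\theta$ be a maximizer, and put $u\equiv\ln((k-1)/\theta)$ and $m\equiv\theta u$. Stationarity gives $(1-2\theta)u=2(1-\theta)$. Hence $\theta<1/2$ and $u>2m$.

The function $\varphi(t)\equiv t(t-2m)e^{-t}$ is nonpositive on $[0,2m]$. On $(2m,\infty)$ it is positive and log-concave, and
\[
\varphi'(u)=u\,[\,2(1-\theta)-(1-2\theta)u\,]\,e^{-u}=0.
\]
So $u$ maximizes $\varphi$ on $[0,\infty)$, and $t(t-2m)\le\varphi(u)e^t\ind\{t>0\}$ for all $t\ge0$. Using $(k-1)e^{-u}=\theta$, we conclude that
\[
\Var(U)\le m^2+\E[U(U-2m)]\le m^2+(k-1)\varphi(u)=\theta^2u^2+\theta(1-2\theta)u^2=c_k^2.
\]
\end{IEEEproof}

\end{document}
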